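\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title{Observable functions of rational stochastic models\\ are computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that only some outputs of a parametric system of stochastic differential equations are measured. Which functions of the parameters and the initial state can be recovered from the statistics of these outputs? For deterministic models, the answer is obtained by computing the observation field. For nonlinear stochastic models, the moment equations do not close, and no general method has been available.

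We give an algorithm that computes the observation field of every stochastic differential equation model with rational coefficients, in any dimension, with inputs and possibly degenerate noise. This field is generated by the infinitely many Taylor coefficients of the output correlation functions. The algorithm selects finitely many of them and certifies that nothing is missing.

For a broad class of nonlinear models with nondegenerate noise, we prove that these coefficients determine the entire law of the outputs, so structural identifiability is decidable in this class. An example shows that some restriction is necessary. We also prove that observability of stochastic models is EXPSPACE-hard.
\end{abstract}

\section{Introduction}

Consider a model given by It\^o stochastic differential equations (SDEs)
\begin{equation}\label{eq:model}
\Sigma=\begin{cases}
dx(t)=f(\mu,x(t),u(t))\,dt+\sigma(\mu,x(t),u(t))\,dW(t),\\
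y(t)=g(\mu,x(t),u(t)),
\end{cases}
\end{equation}
with states $x\in\RR^n$, constant parameters $\mu$, inputs $u\in\RR^\ell$, outputs $y\in\RR^m$, and a Brownian motion $W$. Structural identifiability and observability ask which functions of the parameters and of the initial state are determined by ideal data. For a stochastic model, ideal data consist of the law of the outputs under each input.

If $\sigma=0$ and $f,g$ are rational, the question has a complete algorithmic answer. Individual states and parameters can be tested \cite{Sedoglavic,HOPY}. Demin, Pogudin, and Rackauckas \cite{DPR}, building on \cite{NPS}, compute generators of the field of all observable functions, the \emph{observation field}. These methods differentiate the outputs, and they can stop once the new derivatives are algebraic over the old ones.

Much less is known for $\sigma\neq0$. The usual approach applies deterministic methods to the moment equations. For nonlinear models these equations form an infinite hierarchy, and truncating it gives only an approximation \cite{Browning20}. The most general exact method we know of is due to Browning, Chappell, Rahkooy, Loman, and Baker \cite{Browning25}. It treats linear models and a class of two-dimensional nonlinear ones, and the lists of identifiable combinations it produces need not be exhaustive. Faul, Hoessly, and Xia \cite{FHX} treat fully observed chemical Langevin equations and raise partial observation as a further problem. The absence of a general method is pointed out in \cite{Browning25,CBB}.

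We solve the problem of \cite{DPR} for stochastic models: \emph{the observation field of every rational SDE model is computable} (Theorem~\ref{thm:main}). The field is generated by the Taylor coefficients, at the initial time, of all multi-time correlation functions of the outputs. For $\sigma=0$ it is the usual observation field. Two technical results stand behind the algorithm and its interpretation.

The first is a stopping criterion (Theorem~\ref{thm:test}). The generator of an SDE is not a derivation, and the deterministic criteria fail for it. We present a candidate field as the solution space of a system of linear partial differential equations. We then saturate the equations, rather than the field, under the dynamics. The saturation terminates because rings of linear differential operators are Noetherian.

The second concerns the passage from Taylor coefficients to laws. The coefficients are always determined by the law. The converse is delicate, because the Taylor series usually diverge. We prove it for models with nondegenerate noise that satisfy a growth condition (Theorem~\ref{thm:law}). This covers, for instance, all polynomial models with nondegenerate additive noise whose drift is affine in the unobserved states. For such models, identifiability from the law of the outputs is decidable (Corollary~\ref{cor:decide}). Without a hypothesis of this kind the converse is false (Example~\ref{ex:false}).

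We also show that the stochastic problem is inherently harder than the deterministic one. Even local observability, which for ODEs can be tested in randomized polynomial time \cite{Sedoglavic}, becomes EXPSPACE-hard, and doubly exponentially many differentiations may be needed (Theorem~\ref{thm:hard}).

Several ingredients have precedents. The Taylor series approach to ODEs goes back to \cite{Pohjanpalo}, and observability in terms of output laws is studied in \cite{vanHandel}. Algebras generated by a diffusion operator and the outputs are classical in nonlinear filtering \cite{HM}. Ascending chains of polynomial ideals are a standard tool for deciding equivalence of automata \cite{BDSW,Clemente}. The expression of the heat semigroup through the wave equation is classical \cite{CGT}, and Borel summability of small time expansions is known for special operators \cite{Harge}.

Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:informal} explains the method on a small model. The algorithm and the theorem on laws are proved in Section~\ref{sec:formal}, and the lower bound in Section~\ref{sec:complexity}. Section~\ref{sec:examples} contains examples.

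\section{Preliminaries and problem statement}\label{sec:prelim}

Put $a=\frac12\sigma\sigma^{T}$. The model \eqref{eq:model} is \emph{rational} if the entries of $f$, $a$, and $g$ belong to $\QQ(\mu,x,u)$. Thus $\sigma$ may contain square roots, as it does in chemical Langevin equations. We write $z=(\mu,x)$ for the $N$ unknowns, that is, the parameters and the initial state, and we put $K=\QQ(z)$.

The unknowns range over a nonempty open set $\Omega\subseteq\RR^N$, whose slice at $\mu$ is denoted by $\Omega_\mu$. Inputs are piecewise constant and left-continuous, with values in an open box $U\subseteq\RR^\ell$ with rational vertices. We put $U_\QQ=U\cap\QQ^\ell$; if there are no inputs, this is a single point. We assume that a common denominator $q(z,u)$ of $f,a,g$ has no zeros on $\Omega\times U$ and that $a$ is positive semidefinite there.

Then $a$ has a locally Lipschitz square root \cite[Section~5.2]{SV}. So the solution is unique in law up to the time $\zeta\leqslant\infty$ at which it leaves all compact subsets of $\Omega_\mu$. From that time on, the output takes a cemetery value at which all test functions vanish.

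\begin{definition}[Indistinguishability]
Points $z,\tilde z\in\Omega$ are \emph{indistinguishable} if, for every input, the corresponding outputs have the same finite-dimensional distributions.
\end{definition}

For a constant input $c\in U$, let $g_c=g(z,c)$, and let
\[
A_c=\sum_i f_i(z,c)\frac{\partial}{\partial x_i}+\sum_{i,j}a_{ij}(z,c)\frac{\partial^2}{\partial x_i\partial x_j}
\]
be the generator. We drop the index $c$ if there are no inputs.

\begin{definition}[Observation field]\label{def:field}
A \emph{letter} is one of the operators $A_c$, or multiplication by a component of $g_c$, where $c\in U_\QQ$. A \emph{word} is a finite, possibly empty, product of letters. The \emph{observation space} $\cO\subseteq K$ is the $\QQ$-span of the functions $w(1)$, where $w$ is a word. The \emph{observation field} is $\cF=\QQ(\cO)$, and its elements are called \emph{observable}.
\end{definition}

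If $\sigma=0$, the $A_c$ are derivations, and $\cF$ is the smallest field that contains the components of all $g_c$ and is stable under all $A_c$. Up to extension of scalars, this is one of the equivalent definitions discussed in \cite[Section~2]{DPR}.

To interpret Definition~\ref{def:field} in general, take $c_1,\dots,c_k\in U$ and $t_1,\dots,t_k>0$. Put $\tau_j=t_1+\dots+t_j$, and apply the input $c_j$ on $(\tau_{j-1},\tau_j]$. For bounded test functions $\eta_1,\dots,\eta_k$ on $\RR^m$, define the \emph{correlation function}
\begin{equation}\label{eq:corr}
C_z(t)=\EE_z\bigl[\eta_1(y(\tau_1))\cdots\eta_k(y(\tau_k))\bigr].
\end{equation}

\begin{proposition}\label{prop:taylor}
For $z,\tilde z\in\Omega$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi(z)=\varphi(\tilde z)$ for all $\varphi\in\cO$;
\item[(b)] for all $k$, all $c_j\in U$, and all $\eta_j\in C_c^\infty(\RR^m)$, the difference $C_z(t)-C_{\tilde z}(t)$ vanishes to infinite order as $t\to0$.
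\end{enumerate}
In particular, indistinguishable points satisfy (a).
\end{proposition}

\begin{proof}
The probability that the state leaves a fixed small ball before time $\tau_k$ is $O(\tau_k^M)$ for every $M$. Up to such errors, we may therefore replace the coefficients and the functions $\eta_j(g_{c_j})$ by smooth compactly supported ones that are unchanged on this ball. We apply the Markov property and iterate Dynkin's formula, starting from the last time interval. This gives the asymptotic expansion
\[
C_z(t)\sim\sum_{\alpha\in\mathbb{N}^k}\frac{t^\alpha}{\alpha!}
\Bigl(A_{c_1}^{\alpha_1}\,\eta_1(g_{c_1})\cdots A_{c_k}^{\alpha_k}\,\eta_k(g_{c_k})\,1\Bigr)(z).
\]
Each coefficient depends only on finitely many derivatives of $\eta_j$ at $g_{c_j}(z)$.

Assume (a). By continuity, it also holds for words with real input values. We have $g_c(z)=g_c(\tilde z)$, so replacing each $\eta_j$ by a Taylor polynomial gives (b). Conversely, take each $\eta_j$ equal to a monomial near both $g_{c_j}(z)$ and $g_{c_j}(\tilde z)$. Every $w(1)$ then occurs as a coefficient, so (b) implies (a).
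\end{proof}

\begin{center}
\fbox{\parbox{0.85\linewidth}{\textbf{Main problem}\\
\textbf{Given:} a rational SDE model $\Sigma$ as in \eqref{eq:model}.\\
\textbf{Find:} finitely many generators of its observation field $\cF$.}}
\end{center}

\section{Informal description of solution}\label{sec:informal}

Every subfield of $K$ is finitely generated, so finitely many words generate $\cF$. The difficulty is to recognize when enough of them have been collected.

\paragraph{Why the deterministic criteria fail.}
One could try to stop when a further differentiation adds nothing. Consider
\[
dx_1=x_2\,dt,\qquad dx_2=\mu\,dW,\qquad y=x_1.
\]
The words containing $A$ at most once generate $\QQ(x_1,x_2)$, and so do the words containing $A$ at most twice. However, $A^3(x_1^2)=2\mu^2$. This criterion stops too early.

One could instead stop when the field becomes stable under $A$. Consider the following variant of the Wonham filter \cite{Wonham}, which will be our running example:
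\begin{equation}\label{eq:running}
dx_1=x_2\,dt+dW_1,\qquad dx_2=(1-x_2^2)(dW_1+\mu\,dW_2),\qquad y=x_1.
\end{equation}
Its generator is
\[
A=\tfrac12\partial_1^2+x_2\partial_1+(1-x_2^2)\partial_1\partial_2+\tfrac12(1+\mu^2)(1-x_2^2)^2\partial_2^2 .
\]
We will see that $\cF=\QQ(x_1,x_2)$. But $A(x_2^2)=(1+\mu^2)(1-x_2^2)^2\notin\cF$, so this criterion never stops.

\paragraph{Saturating the equations of the field.}
In the running example, the words $x_1$ and $Ax_1$ give the candidate $\cE=\QQ(x_1,x_2)$. This field is the solution space in $K$ of the equation $\partial_\mu\varphi=0$. If $\varphi$ is a solution, then $A\varphi$ is a solution exactly when $\partial_\mu A\varphi=0$. Since
\[
\partial_\mu A=A\,\partial_\mu+\mu(1-x_2^2)^2\,\partial_2^2,
\]
this amounts to one new equation, $\partial_2^2\varphi=0$. Repeating the step, we find that $\partial_2^2A$ is a left multiple of $\partial_2^2$, so no further equation appears. Both $\partial_\mu$ and $\partial_2^2$ commute with $x_1$.

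The solution space of $\partial_\mu\varphi=\partial_2^2\varphi=0$ is therefore preserved by every letter. It contains $1$, so it contains $\cO$. This proves that $\cF=\cE$. If some equation found along the way had failed for $\varphi=1$, it would have identified a word whose value lies outside $\cE$.

\paragraph{Handling discrete ambiguities.}
Global identifiability also involves candidates such as $\QQ(\mu_1+\mu_2,\mu_1\mu_2)$. The elements of this field satisfy no common nonzero differential equation in $\mu_1,\mu_2$. The remedy is to view $K$ as a finite-dimensional vector space over a smaller rational function field. Differential operators then become matrices of differential operators, and the candidate becomes the solution space of a linear system.

\section{Formal description of solution}\label{sec:formal}

Sections~\ref{sec:stop} and~\ref{sec:algorithm} use no special property of diffusion operators. In these sections, $T_1,\dots,T_r$ are arbitrary linear differential operators in $z$ with coefficients in $\QQ[z,u][1/q]$. The letters are the operators $T_i(c)$ with $c\in U_\QQ$, and $\cO$ and $\cF$ are defined as before.

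\subsection{A stopping criterion}\label{sec:stop}

\begin{theorem}\label{thm:test}
There is an algorithm which, given generators of a subfield $\cE\subseteq K$, either certifies that $\cO\subseteq\cE$ or returns a word $w$ with $w(1)\notin\cE$.
\end{theorem}

We first linearize the condition of belonging to $\cE$. For a rational function field $K_0=\QQ(s_1,\dots,s_N)$, let $\cD_0=K_0\langle\partial/\partial s_1,\dots,\partial/\partial s_N\rangle$ be its ring of linear differential operators.

\begin{lemma}\label{lem:linear}
Given generators of $\cE\subseteq K$, one can compute a rational function field $K_0=\QQ(s_1,\dots,s_N)\subseteq K$ with $d=[K:K_0]<\infty$, a $K_0$-linear isomorphism $\varphi\mapsto[\varphi]$ from $K$ to $K_0^d$, and the following matrices over $\cD_0$:
\begin{enumerate}
\item[(i)] for each letter $T$, a $d\times d$ matrix $[T]$ such that $[T\varphi]=[T][\varphi]$ for all $\varphi\in K$;
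\item[(ii)] a matrix $B$ with $d$ columns such that $\cE=\{\varphi\in K\mid B[\varphi]=0\}$.
\end{enumerate}
For each $i$, the matrices $[T_i(c)]$ are the specializations of one computable matrix $[T_i]$ of differential operators with coefficients in $K_0[u][1/\nu]$. Here $\nu\in K_0[u]$ has no zeros in $U_\QQ$.
\end{lemma}

\begin{proof}
Let $\cE=\QQ(h_1,\dots,h_p)$. Using the Jacobian criterion, choose a transcendence basis $s_1,\dots,s_\rho$ of $\cE$ among the $h_i$. Complete it by some of the coordinates $z_j$ to a transcendence basis $s_1,\dots,s_N$ of $K$.

Write $s_j=p_j(z)/p_0(z)$ with polynomials $p_0,\dots,p_N$. The $K_0$-algebra
\[
K_0[Z,Y]\big/\bigl(p_1(Z)-s_1p_0(Z),\ \dots,\ p_N(Z)-s_Np_0(Z),\ Yp_0(Z)-1\bigr)
\]
is a localization of $\QQ[z]$ and is algebraic over $K_0$. Hence it is a field, and it equals $K$. A Gr\"obner basis of this ideal gives a $K_0$-basis $e_1,\dots,e_d$ of $K$ and the coordinate map $\varphi\mapsto[\varphi]$.

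(i) Multiplication by an element of $K$ is represented by a matrix over $K_0$. The derivation $\partial/\partial s_j$ extends uniquely to a derivation $\delta_j$ of $K$. We have $\partial/\partial z_i=\sum_j(\partial s_j/\partial z_i)\,\delta_j$, so $\delta_j$ is found by inverting the Jacobian matrix. By the Leibniz rule, $\delta_j$ is represented by
\[
[\delta_j]=I\,\partial/\partial s_j+\bigl([\delta_je_1]\ \cdots\ [\delta_je_d]\bigr).
\]
Every letter is a sum of products of such operators, which proves (i).

For the statement about inputs, let $\nu$ be the determinant of multiplication by $q$ on $K[u]\cong K_0[u]^d$. Multiplication by $1/q$ is then a matrix over $K_0[u][1/\nu]$. For $c\in U_\QQ$, the element $q(z,c)$ of the field $K$ is nonzero, so $\nu(c)\neq0$.

(ii) The field $\cE'=\cE(s_{\rho+1},\dots,s_N)$ equals $K_0[h_1,\dots,h_p]$. It is spanned over $K_0$ by the monomials in $h_1,\dots,h_p$ with all exponents less than $d$. Linear algebra therefore gives a matrix $B_0$ over $K_0$ such that $\varphi\in\cE'$ if and only if $B_0[\varphi]=0$.

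The derivations $\delta_j$ with $j>\rho$ vanish on $\cE$, since $\cE$ is algebraic over $\QQ(s_1,\dots,s_\rho)$. So they act on the purely transcendental extension $\cE'$ of $\cE$ as its partial derivatives. Their common kernel in $\cE'$ is $\cE$, because the characteristic is zero. We let $B$ consist of the rows of $B_0,[\delta_{\rho+1}],\dots,[\delta_N]$.
\end{proof}

We use two standard facts \cite{KRW,CS}. First, left submodules of $\cD_0^{1\times d}$ satisfy the ascending chain condition. Second, from generators of such a submodule $\cN$ one can compute a Gr\"obner basis. It yields a left $K_0$-linear normal form map whose kernel is $\cN$.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Apply Lemma~\ref{lem:linear}. For a word $w$, let $[w]$ be the product of the matrices of its letters. We maintain a finite list of rows of the form $b[w]$, where $b$ is a row of $B$ and $w$ is a word. Let $\cN\subseteq\cD_0^{1\times d}$ be the left module generated by the list. Initially the list consists of the rows of $B$. They annihilate the vector $[1]$, because $1\in\cE$. Repeat the following steps.
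\begin{enumerate}
\item Look for a listed row $b[w]$ and a letter $T$ such that $b[w][T]\notin\cN$. If there is none, report that $\cO\subseteq\cE$.
\item If $b[w][T][1]\neq0$, return the word $wT$. Otherwise, add $b[wT]$ to the list.
\end{enumerate}

Step~1 is effective although there may be infinitely many letters. The row $b[w][T_i]$ is a combination of monomial rows, with coefficients in $K_0[u][1/\nu]$ written on the left. Replace each monomial row by its normal form. Substituting $u=c$ in the result gives the normal form of $b[w][T_i(c)]$. If the result is zero, this row lies in $\cN$ for every $c$. If not, the result is nonzero at some point of the Zariski dense set $U_\QQ$, and we find such a point by enumeration.

Every added row strictly enlarges $\cN$, so the procedure terminates. If it returns $wT$, then $B[wT(1)]\neq0$, and hence $wT(1)\notin\cE$.

Suppose that it stops in Step~1, with listed rows $r_1,\dots,r_k$. For all $D_j\in\cD_0$ and every letter $T$, we have
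\[
\Bigl(\sum_jD_jr_j\Bigr)[T]=\sum_jD_j\bigl(r_j[T]\bigr)\in\cN,
\qquad
\Bigl(\sum_jD_jr_j\Bigr)[1]=\sum_jD_j\bigl(r_j[1]\bigr)=0.
\]
By the first formula, the rows of $B[w]$ lie in $\cN$ for every word $w$. By the second, $B[w(1)]=0$. Thus $\cO\subseteq\cE$.
\end{proof}

\subsection{Main algorithm}\label{sec:algorithm}

\noindent\textbf{Algorithm 1} (Computing the observation field).

\noindent\textbf{Input:} a rational SDE model $\Sigma$, or more generally operators $T_1,\dots,T_r$ as above.

\noindent\textbf{Output:} elements $h_1,\dots,h_p\in\cO$ that generate $\cF$.
\begin{description}
\item[(Step 1)] Start with the empty list of generators.
\item[(Step 2)] Apply Theorem~\ref{thm:test} to the field $\cE$ generated by the list.
\item[(Step 3)] If a word $w$ is returned, append $w(1)$ to the list and go to Step~2. Otherwise, return the list.
\end{description}

\begin{theorem}\label{thm:main}
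Algorithm~1 terminates and is correct. In particular, the observation field of every rational SDE model is computable.
\end{theorem}

\begin{proof}
The successive fields $\cE$ form a strictly increasing chain of subfields of $\cF$. Their union is a subfield of $K$, so it is finitely generated, and the chain is finite. At termination we have $\cO\subseteq\cE\subseteq\cF$, so $\cE=\cF$.
\end{proof}

As in \cite{DPR}, the generators can afterwards be simplified by the algorithm of \cite{DP}. Whether a given function is observable is decided by Lemma~\ref{lem:linear}(ii). The next statement says what the generators mean pointwise.

\begin{proposition}\label{prop:generic}
Let $h=(h_1,\dots,h_p)$ be the output of Algorithm~1. There is a nonzero polynomial $\Delta\in\QQ[z]$ with the following property. If $z,\tilde z\in\Omega$, $\Delta(z)\neq0$, and $h(z)=h(\tilde z)$, then $\varphi(z)=\varphi(\tilde z)$ for all $\varphi\in\cO$.
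\end{proposition}

\begin{proof}
Let $S$ be the localization of $\QQ[z]$ at all $q(z,c)$ with $c\in U_\QQ$. It contains $\cO$, and its elements are regular on $\Omega$. The ring $S\otimes_\QQ S$ is Noetherian. So the ideal generated by the elements $\varphi\otimes1-1\otimes\varphi$ with $\varphi\in\cO$ is generated by those coming from finitely many $\varphi_1,\dots,\varphi_k\in\cO$.

Write $\varphi_j\,Q_j(h)=P_j(h)$ with polynomials $P_j,Q_j$ such that $Q_j(h)\neq0$. Let $\Delta$ be the numerator of $\prod_jQ_j(h)$. Evaluating these identities at $z$ and at $\tilde z$ gives $\varphi_j(z)=\varphi_j(\tilde z)$ for every $j$.
\end{proof}

\subsection{From Taylor coefficients to the law}\label{sec:law}

We return to SDE models and prove a converse to the last assertion of Proposition~\ref{prop:taylor}.

\begin{definition}[Tame model]\label{def:tame}
The model is \emph{tame} if the following holds for every nonempty slice $\Omega_\mu$ and every $c\in U$. There is a real-analytic diffeomorphism $\Omega_\mu\to\RR^n$ such that, in the new coordinates,
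\[
A_c=\operatorname{div}(a\nabla)+\beta\cdot\nabla
\]
with $a$ positive definite, and
\begin{equation}\label{eq:tame}
\|a\|\leqslant\kappa,\qquad \beta^Ta^{-1}\beta\leqslant\kappa\,(1+|x|^2),\qquad |g_c|\leqslant Ce^{C|x|},
\qquad\text{where }\kappa=C(1+|g_c|^2)^p.
\end{equation}
The constants $C\geqslant1$ and $p\in\mathbb{N}$ may depend on $\mu$ and $c$.
\end{definition}

Roughly, the drift may grow polynomially in the outputs and linearly in the hidden states. A polynomial model on $\RR^n$ with nondegenerate additive noise is tame if the outputs are some of the states and the drift is affine in the others. Examples are the Lorenz system with its first coordinate observed, the FitzHugh--Nagumo model with the voltage observed, and the two-species Lotka--Volterra model with one species observed, each with nondegenerate additive noise.

\begin{theorem}\label{thm:law}
In a tame model, points $z,\tilde z\in\Omega$ are indistinguishable if and only if $\varphi(z)=\varphi(\tilde z)$ for all $\varphi\in\cO$.
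\end{theorem}

\begin{corollary}\label{cor:decide}
Let the model be tame, and let $h$ be the output of Algorithm~1. For every $z\in\Omega$ outside a proper algebraic set, the points indistinguishable from $z$ are exactly the $\tilde z\in\Omega$ with $h(\tilde z)=h(z)$.

If, moreover, $\Omega$ is semialgebraic over $\QQ$ and $\psi\in K$ is regular on $\Omega$, then one can decide whether the law of the outputs determines $\psi(z)$ for almost all $z\in\Omega$.
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{thm:law} with Proposition~\ref{prop:generic}. It reduces the second to deciding whether the semialgebraic set
\[
\{z\in\Omega\mid\exists\,\tilde z\in\Omega:\ h(\tilde z)=h(z),\ \psi(\tilde z)\neq\psi(z)\}
\]
has empty interior. This is done by real quantifier elimination.
\end{proof}

The proof of Theorem~\ref{thm:law} replaces the heat equation, whose solutions need not be analytic at time zero, by the wave equation, whose solutions are. Besides standard linear elliptic, parabolic, and hyperbolic theory, it uses the following two results. In both, $L$ is a second order operator on $\RR^n$ with real-analytic coefficients and positive definite principal part.
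\begin{description}
\item[(A1)] \emph{Propagation of analyticity} \cite{Mizohata,AM}. Assume that the principal part of $L$ is bounded. Then the solution of $\partial_s^2v=Lv$ with real-analytic Cauchy data at $s=0$ is real-analytic on $\RR\times\RR^n$.
\item[(A2)] \emph{The Kotake--Narasimhan theorem} \cite{KN}. A smooth function $\psi$ is real-analytic if, for every ball $D$, there is a constant $C$ with $\|L^k\psi\|_{L^2(D)}\leqslant C^{k+1}(2k)!$ for all $k$.
\end{description}

Fix points $z=(\mu,x)$ and $\tilde z=(\tilde\mu,\tilde x)$ at which all elements of $\cO$ agree. Let $M$ be the disjoint union of $\Omega_\mu$ and $\Omega_{\tilde\mu}$. From now on, words may use any input values in $U$. They act on complex-valued functions on $M$. Put
\[
\cV=\{\psi\in C^\infty(M)\mid (w\psi)(x)=(w\psi)(\tilde x)\text{ for every word }w\}.
\]
This is a closed subspace of $C^\infty(M)$. It contains $1$ and is stable under all letters. It is also stable under multiplication by $\eta(g_c)$ for every smooth $\eta$. Indeed, $g_c(x)=g_c(\tilde x)$, so for a given $w$ we may replace $\eta$ by a Taylor polynomial at this point. Let $\cV_0$ be the set of bounded real-analytic elements of $\cV$.

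Fix $c\in U$ and $\lambda>0$. On both components of $M$, use the coordinates of Definition~\ref{def:tame}, with common constants $C$ and $p$. Put
\[
L=\kappa^{-1}(A_c-\lambda).
\]
Since $\kappa$ is a function of $g_c$, we have $L\cV\subseteq\cV$. Interior elliptic estimates give the following closure property:
\begin{equation}\label{eq:closure}
\text{if $\psi_j\in\cV$ and $L^k\psi_j$ converges in $L^2_{\mathrm{loc}}$ for every $k\geqslant0$, then $\lim_j\psi_j\in\cV$.}
\end{equation}

Let $D_R\subset M$ be the union of the two balls of radius $R$ about the origins. Let $Q_t^R$ be the semigroup generated by $L$ on $D_R$ with Dirichlet conditions. By the maximum principle, these semigroups are positive, are contractions in the supremum norm, and increase with $R$. So they converge pointwise to a semigroup $Q_t$ on bounded functions. Finally, fix an even function $\theta\in C_c^\infty(\RR)$ equal to $1$ near $0$.

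\begin{lemma}\label{lem:heat}
We have $Q_t\cV_0\subseteq\cV_0$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\psi\in\cV_0$. By the semigroup property, it suffices to consider $t<1/4$.

\emph{The wave equation preserves $\cV$.} Let $v$ solve
\[
\partial_s^2v=Lv,\qquad v(0)=0,\qquad \partial_sv(0)=\psi.
\]
Since $\|\kappa^{-1}a\|\leqslant1$, the speed of propagation is at most one. By (A1), $v$ is real-analytic, and it is odd in $s$. Its Taylor coefficients at $s=0$ are multiples of the functions $L^k\psi\in\cV$. For every word $w$, the real-analytic function $s\mapsto(wv(s))(x)-(wv(s))(\tilde x)$ therefore vanishes to infinite order at $0$. Hence $v(s)\in\cV$ for all $s\in\RR$.

\emph{A growth estimate.} Let $v^R$ be the finite energy solution of the same problem on $D_R$ with Dirichlet conditions. Its energy is
\[
e(s)=\int_{D_R}\kappa\,|\partial_sv^R|^2+a\nabla v^R\cdot\nabla\overline{v^R}+\lambda|v^R|^2 .
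\]
By \eqref{eq:tame} and the Cauchy--Schwarz inequality,
\[
e'(s)=2\operatorname{Re}\int_{D_R}\overline{\partial_sv^R}\;\beta\cdot\nabla v^R\leqslant(1+R)\,e(s),
\qquad e(0)\leqslant C_1^2e^{2C_1R},
\]
where $C_1$ does not depend on $R$. Since $\kappa\geqslant1$, it follows that
\[
\|v^R(s)\|_{L^2(D_R)}\leqslant C_1s\,e^{C_1R+(1+R)s/2}\qquad(s\geqslant0).
\]
Fix $r>0$. By finite speed of propagation, $v^R(s)=v(s)$ on $D_r$ whenever $R\geqslant r+s+1$. So, to estimate on $D_r$, we only need the last bound for $R\leqslant r+s+1$. We obtain
\begin{equation}\label{eq:growth}
\|v^R(s)\|_{L^2(D_r)}\leqslant C_re^{s^2},\qquad \|v(s)\|_{L^2(D_r)}\leqslant C_re^{s^2}\qquad(s\geqslant0,\ R>r),
\end{equation}
with $C_r$ independent of $R$ and $s$.

\emph{Returning to the heat equation.} Put $k_t(s)=s\,e^{-s^2/(4t)}/(2\sqrt\pi\,t^{3/2})$. The Weierstrass formula states that
\[
Q^R_t\psi=\int_0^\infty k_t(s)\,v^R(s)\,ds .
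\]
It holds because, for large $\omega$, the Laplace transforms in $t$ of both sides equal $\int_0^\infty e^{-\sqrt\omega\,s}v^R(s)\,ds$, which is the Dirichlet resolvent $(\omega-L)^{-1}\psi$. For $t<1/4$, the bound \eqref{eq:growth} allows us to let $R\to\infty$. Since $k_t$ and $v$ are odd in $s$, we get
\begin{equation}\label{eq:transmute}
Q_t\psi=\frac12\int_\RR k_t(s)\,v(s)\,ds\qquad\text{in }L^2_{\mathrm{loc}}.
\end{equation}
The functions $\psi_j=\frac12\int_\RR\theta(s/j)k_t(s)v(s)\,ds$ belong to $\cV$. Integration by parts gives
\[
L^k\psi_j=\frac12\int_\RR\partial_s^{2k}\bigl(\theta(s/j)k_t(s)\bigr)\,v(s)\,ds .
\]
By \eqref{eq:growth}, this converges in $L^2_{\mathrm{loc}}$ as $j\to\infty$. So $Q_t\psi\in\cV$ by \eqref{eq:closure}.

The integral \eqref{eq:transmute} is holomorphic in $t$ for $\operatorname{Re}(1/t)>4$, with values in $L^2(D_r)$. Since $\partial_tk_t=\partial_s^2k_t$, we have $L^kQ_t\psi=\partial_t^kQ_t\psi$. Cauchy's estimates give $\|L^kQ_t\psi\|_{L^2(D_r)}\leqslant C_2^{k+1}k!$, with $C_2$ depending on $r$ and $t$. So $Q_t\psi$ is real-analytic by (A2). It is bounded because $Q_t$ is a contraction.
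\end{proof}

The factor $\kappa^{-1}$ in $L$ is a change of time. We remove it by passing to the resolvent of the original process under the constant input $c$,
\[
G_{c,\lambda}\psi=\EE\int_0^\zeta e^{-\lambda t}\psi(x(t))\,dt ,
\]
viewed as a function of the starting point in $M$.

\begin{lemma}\label{lem:resolvent}
We have $G_{c,\lambda}\cV_0\subseteq\cV_0$.
\end{lemma}

\begin{proof}
Let $\psi\in\cV_0$. The function $\int_0^\infty Q_t^R(\psi/\kappa)\,dt$ solves $(\lambda-A_c)\varphi=\psi$ on $D_R$ with zero boundary values. So it is the resolvent, applied to $\psi$, of the process killed on leaving $D_R$. The same holds with $1$ in place of $\psi$. Put $\phi(t)=Q_t(\psi/\kappa)$. Letting $R\to\infty$, we obtain
\[
G_{c,\lambda}\psi=\int_0^\infty\phi(t)\,dt,\qquad \int_0^\infty|\phi(t)|\,dt\leqslant\frac{\|\psi\|_\infty}{\lambda}.
\]
We have $\psi/\kappa\in\cV_0$, so $\phi(t)\in\cV$ by Lemma~\ref{lem:heat}. By interior parabolic regularity, $\phi$ is smooth on $[0,\infty)\times M$ and satisfies $\partial_t\phi=L\phi$. Therefore $\psi_j=\int_0^\infty\theta(t/j)\phi(t)\,dt$ belongs to $\cV$.

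These functions converge boundedly to $G_{c,\lambda}\psi$. For $k\geqslant1$,
\[
L^k\psi_j=-L^{k-1}(\psi/\kappa)+(-j)^{-k}\int_0^\infty\theta^{(k)}(t/j)\,\phi(t)\,dt ,
\]
and the last term tends to zero uniformly. By \eqref{eq:closure}, $G_{c,\lambda}\psi\in\cV$. This function is bounded. It is real-analytic because it solves the elliptic equation $(\lambda-A_c)\varphi=\psi$, whose coefficients and right-hand side are real-analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
One direction is Proposition~\ref{prop:taylor}. For the other, take $\eta_j(y)=e^{i\xi_j\cdot y}$ in \eqref{eq:corr}, with $\xi_j\in\RR^m$. By the Markov property, the Laplace transforms of $C_z$ and $C_{\tilde z}$ at $\lambda_1,\dots,\lambda_k>0$ are the values at $x$ and $\tilde x$ of
\[
G_{c_1,\lambda_1}\,\eta_1(g_{c_1})\cdots G_{c_k,\lambda_k}\,\eta_k(g_{c_k})\,1 .
\]
The space $\cV_0$ does not depend on $c$ or $\lambda$, and it is stable under multiplication by $\eta_j(g_{c_j})$. By Lemma~\ref{lem:resolvent}, the displayed function lies in $\cV_0$, so its values at $x$ and $\tilde x$ agree.

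The functions $C_z$ and $C_{\tilde z}$ are bounded and continuous in each $t_j>0$. By uniqueness of the Laplace transform, they coincide. The sampling and switching times can always be included among the $\tau_j$, so these characteristic functions determine all finite-dimensional distributions.
\end{proof}

\section{Complexity}\label{sec:complexity}

For an ODE model, derivatives of order at most $N$ generate the observation field \cite{DPR}. Nothing comparable holds in the presence of noise. Call a function \emph{locally observable} if it is algebraic over $\cF$.

\begin{theorem}\label{thm:hard}
Deciding whether a given state is observable is EXPSPACE-hard, and so is deciding whether it is locally observable. This holds for models without inputs in which $f$ and $\sigma$ are polynomials of degree at most three and the outputs are states. There are such models of size polynomial in $k$ for which the words of length at most $2^{2^k}$ do not generate $\cF$.
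\end{theorem}

\begin{proof}
A \emph{vector addition system with states} has finitely many control states and finitely many counters with values in $\mathbb{N}$. Each transition $q\to q'$ adds $1$ to, or subtracts $1$ from, one counter. The system starts in a state $q_0$ with all counters zero. By Lipton's construction \cite{Lipton,Esparza}, deciding whether a given control state $q_*$ can be reached is EXPSPACE-hard. The same construction gives instances of size polynomial in $k$ in which $q_*$ can be reached, but only after more than $2^{2^k}$ steps. We may assume that no transition leaves $q_*$.

\emph{Encoding the runs.} Introduce a parameter $\mu$, a variable $\xi_q$ for each control state, and a variable $\eta_i$ for each counter. Take an independent Brownian motion $W_e$ for each subtracting transition $e$, and put
\begin{gather*}
d\eta_i=\sum_{e\text{ subtracts from }i}dW_e,\qquad d\xi_{q_*}=\mu\,\xi_{q_*}\,dt,\\
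d\xi_q=\sum_{\substack{e:\,q\to q'\\ \text{adds to }i}}\eta_i\,\xi_{q'}\,dt+\sum_{\substack{e:\,q\to q'\\ \text{subtracts}}}\xi_{q'}\,dW_e\qquad(q\neq q_*).
\end{gather*}
Let $H$ be the generator of this system. The monomial $\xi_q\eta^{n}$ represents the configuration with control state $q$ and counter vector $n$. Its image $H(\xi_q\eta^n)$ is a combination, with positive coefficients, of the following monomials:
\begin{itemize}
\item those representing the successors of this configuration;
\item those obtained by lowering by two a counter $i$ with $n_i\geqslant2$, if some transition subtracts from $i$;
\item $\mu\,\xi_q\eta^n$, if $q=q_*$.
\end{itemize}
Steps of the second kind can be deleted from a run without disabling later transitions. Write
\[
\psi_k=H^k\xi_{q_0}=\sum_q\alpha_{k,q}(\eta,\mu)\,\xi_q .
\]
No cancellation occurs, so $\alpha_{k,q_*}\neq0$ if and only if $q_*$ can be reached in at most $k$ steps. If $q_*$ can be reached, then $\deg_\mu\alpha_{k,q_*}\to\infty$ as $k\to\infty$. The coefficients $\alpha_{k,q}$ with $q\neq q_*$ do not involve $\mu$.

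\emph{Observing only the $\psi_k$.} Let $\gamma_1,\dots,\gamma_m$ be the list consisting of $1$, $\mu$, all $\eta_i$, and $\xi_{q_0}$. Using new independent Brownian motions $W'_j$, add the states
\[
dy_j=\rho\,\gamma_j\,dt+dW_j',\qquad d\rho=-\rho^2\sum_j\gamma_j\,dW'_j ,
\]
and take $y_1,\dots,y_m$ as the outputs. For polynomials $P(y)$ and $\psi(\mu,\xi,\eta)$, the generator $A$ of the full model satisfies
\[
AP=\tfrac12\nabla^2P+\rho\sum_j\gamma_j\,\partial_jP,\qquad
A(\rho P\psi)=\rho\bigl(P\,H\psi+\tfrac12\psi\,\nabla^2P\bigr),
\]
where $\nabla^2$ is the Laplacian in $y$. In the second formula, the drift of $y$ cancels against the covariation of $y$ and $\rho$. So $\cO$ is the $\QQ[y]$-span of $1$ and the functions $\rho H^k\gamma_j$. Since $H$ annihilates $1$, $\mu$, and the $\eta_i$, we get
\[
\cF=\QQ(y,\rho,\mu,\eta,\psi_0,\psi_1,\dots).
\]

If $q_*$ cannot be reached, no element of $\cF$ involves $\xi_{q_*}$, so $\xi_{q_*}$ is transcendental over $\cF$. Suppose that $q_*$ can be reached. Every $\QQ(\eta,\mu)$-linear combination of the columns $(\alpha_{k,q})_{k\geqslant0}$ with $q\neq q_*$ has bounded degree in $\mu$. So the column of $q_*$ is not such a combination, and the row space of the matrix $(\alpha_{k,q})$ contains the unit vector at $q_*$. Thus $\xi_{q_*}$ is a $\QQ(\eta,\mu)$-linear combination of the $\psi_k$, and $\xi_{q_*}\in\cF$.

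Finally, the value of a word of length at most $k$ is expressed through $y,\rho,\mu,\eta$ and the $\psi_j$ with $j<k$. It does not involve $\xi_{q_*}$ unless $q_*$ can be reached in fewer than $k$ steps. This gives the last assertion.
\end{proof}

We do not have a matching upper bound, and Algorithm~1 has not been implemented. The examples in this paper are computed by hand.

\section{Examples}\label{sec:examples}

\begin{example}[Semi-logistic model]
The following model is from \cite[Section~3.1]{Browning25}, whose names for the parameters we keep:
\[
\begin{cases}
dx_1=(ax_1(1-bx_1)+cx_2)\,dt+p\,dW_1,\\
dx_2=(d\,x_1(1-ex_1)+fx_2)\,dt+r\,dW_1+s\,dW_2,\\
y=x_1.
\end{cases}
\]
Put $v=Ay=ax_1(1-bx_1)+cx_2$. We claim that $\cF$ is generated by
\begin{equation}\label{eq:logistic}
y,\quad v,\quad ab,\quad a+f,\quad af-cd,\quad abf-cde,\quad p^2,\quad p(ap+cr),\quad c^2s^2 .
\end{equation}
In the coordinates $(y,v)$, the generator is
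\[
A=v\,\partial_y+\phi\,\partial_v+\tfrac12p^2\partial_y^2+\gamma\,\partial_y\partial_v+\tfrac12\bigl(\gamma^2/p^2+c^2s^2\bigr)\partial_v^2,
\]
where
\[
\gamma=p(ap+cr)-2abp^2y,\qquad
\phi=(a+f-2aby)v-abp^2+(cd-af)y+(abf-cde)y^2 .
\]
So the field generated by \eqref{eq:logistic} is stable under both letters, and it contains $\cF$.

For the converse, the operator $D=Ay-yA$ preserves $\cO$. It equals $v+V$, where $V=p^2\partial_y+\gamma\,\partial_v$. From
\[
D^k\varphi=\sum_j\binom kj(D^j1)\,V^{k-j}\varphi
\]
it follows by induction that $V^k\varphi\in\cF$ for all $\varphi\in\cO$. Taking $\varphi=y$ and $\varphi=v$ shows that $p^2$, $ab$, and $p(ap+cr)$ are observable.

Next take $\varphi=\phi=Av$. The functions $\phi,V\phi,V^2\phi$ give three linear equations over $\cF$ for $a+f$, $cd-af$, and $abf-cde$. Their determinant is the Wronskian of $v,y,y^2$ with respect to $V$. It is nonzero, because it is affine in $v$ with leading coefficient $2p^6$. Finally,
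\[
ADv=2v\phi+\gamma^2/p^2+c^2s^2-2abp^2v
\]
gives $c^2s^2\in\cF$.

The model is tame on $\Omega=\{ps\neq0\}$. By Corollary~\ref{cor:decide}, the list \eqref{eq:logistic} is exhaustive: at a generic point, the law of the output determines these nine quantities and nothing more.
\end{example}

\begin{example}[Tameness cannot be dropped]\label{ex:false}
For the running example \eqref{eq:running}, we found $\cF=\QQ(x_1,x_2)$. On the domain $\{|x_2|<1,\ \mu\neq0\}$ the model is tame: in the coordinates $(x_1,\operatorname{artanh}x_2)$, the noise is constant and nondegenerate and the drift is bounded. By Theorem~\ref{thm:law}, the law of the output does not depend on $\mu$.

Now take the domain $\{x_2>1,\ \mu\neq0\}$. In law, $x_2(t)=Z((1+\mu^2)t)$, where $dZ=(Z^2-1)\,dW$. The process $Z$ stays in $(1,\infty)$ for all time. It is a local martingale but not a martingale, because $\int_2^\infty\xi\,(\xi^2-1)^{-2}\,d\xi<\infty$; see \cite{DS}. So $\EE Z(t)$ is nonincreasing and nonconstant. It is continuous at $0$ by Fatou's lemma.

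Let $J(t)$ be the average of $\EE Z$ over $[0,t]$. Then
\[
\EE\,y(t)=x_1+t\,J\bigl((1+\mu^2)t\bigr).
\]
Suppose that two different values of $\mu^2$ give the same function of $t$. Then $J(t)=J(\varepsilon t)$ for some $\varepsilon<1$ and all $t$. Iterating shows that $J$ is constant, a contradiction. The law also determines $x_1$ and $x_2$, by Proposition~\ref{prop:taylor}. So on this domain it determines $\mu^2$, although $\mu^2$ is transcendental over $\cF$.

The same equations thus give different answers on two domains, through an effect that vanishes to infinite order at $t=0$. We do not know whether Theorem~\ref{thm:law} holds for all models confined to a compact set and driven by degenerate noise.
\end{example}

\begin{example}[Stochastic reaction networks]
Algorithm~1 also applies to the chemical master equation. Consider a mass-action network with reactions $\alpha\to\beta$, rate constants $\mu_{\alpha\beta}$, and generator $G$. Suppose that the counts $n_j$ of some species are observed, and that the initial counts are independent Poisson variables with unknown means $x_j$.

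For a polynomial $\varphi(n)$, let $\Pi\varphi$ be its initial expectation, which is a polynomial in $x$. The Poisson representation \cite{GC} gives
\[
\Pi(n_j\varphi)=x_j(1+\partial_j)\,\Pi\varphi,\qquad
\Pi(G\varphi)=\sum_{\alpha\to\beta}\mu_{\alpha\beta}\,x^\alpha\bigl((1+\partial)^\beta-(1+\partial)^\alpha\bigr)\,\Pi\varphi .
\]
The formal Taylor coefficients of the mixed moments of the observed counts are therefore the values $w(1)$ of words in finitely many differential operators. Theorem~\ref{thm:main} computes the field they generate, with no moment closure. We do not prove an analogue of Theorem~\ref{thm:law} in this setting.
\end{example}

\end{document}
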